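\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{Gluino Pairs at Threshold: Final State Interaction at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static potential of two gluinos is obtained to three loops for all colour configurations, in closed form. We show that at this order the potential of two sources in arbitrary representations depends on six universal constants besides a Casimir-scaling term. Five of them follow from the SU($N_c$) quark-antiquark potentials. The sixth, a non-abelian analogue of the Wichmann--Kroll charge, is calculated analytically from the one-loop energy of a probe in the field of a large colour charge. It agrees exactly with a value extracted independently from published diagrammatic results. The Coulomb Green's function which governs the threshold cross section is thereby extended to third order in every channel. The potential of the symmetric octet remains exactly half that of the singlet. In the antisymmetric octet, decuplet and twenty-seven channels Casimir scaling fails strongly, also for the infrared logarithm.
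\end{abstract}

\section{Introduction}

If gluinos exist within reach of a hadron collider, many of them will be produced in pairs of small relative velocity $v$. Their large colour charge then leads to strong final state interaction, which distorts the invariant mass distribution and generates resonances below threshold \cite{HY,KKMS0}.

The next-to-leading order (NLO) description of this region was given by Kauth, K\"uhn, Marquard and Steinhauser \cite{KKMS}. For each $S$-wave colour channel $R=1,8_s,8_a,10,27$ the partonic cross section is
\begin{equation}
M\frac{d\hat\sigma_{ij\to R}}{dM}={\cal F}_{ij\to R}\,\frac{1}{m^2}\,
{\rm Im}\,G^{[R]}(0,M-2m+i\Gamma)\,,
\label{master}
\end{equation}
where $m$ and $\Gamma$ are the gluino mass and width, $M$ is the mass of the pair, and ${\cal F}$ is a short distance coefficient. The Green's function $G^{[R]}$ was evaluated with the one-loop potential, for which the channels differ only by an overall factor. Later work added soft gluon resummation up to next-to-next-to-leading logarithms and the logarithmic non-Coulomb terms \cite{FSW,LMP,NNLLfast,BPSW}, again with the one-loop Coulomb potential.

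More is known about the potential itself. At two loops a channel-dependent term proportional to $\pi^4-12\pi^2$ appears \cite{KPSSS}, and Collet and Steinhauser evaluated it for all gluino channels \cite{CS}. At three loops the known cases are the singlet \cite{SSS,AKS0}, for sources in any representation \cite{AKS}, and the quark-antiquark octet \cite{APSSS}. Analytic results were given by Lee, Smirnov, Smirnov and Steinhauser \cite{LSSS}. To our knowledge no three-loop result exists for the $8_s$, $8_a$, $10$ and $27$ channels, which supply most of the gluino pairs.

In the present paper we determine the three-loop potential for any two sources in any channel. This gives all terms $\alpha_s^k(\alpha_s/v)^n$ with $k\le3$ that the static potential generates in Eq.~(\ref{master}), whereas Ref.~\cite{KKMS} includes $k\le1$. We do not obtain the complete third-order cross section, which also requires non-Coulomb potentials, ultrasoft corrections and higher orders of ${\cal F}$.

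Section~\ref{sec:colour} reduces the problem to one unknown constant, which is calculated and checked in Section~\ref{sec:three}. The gluino potentials, Green's functions and resonance parameters follow in Section~\ref{sec:gluino}, and we conclude in Section~\ref{sec:concl}. Integrals and sums are evaluated in Appendix~\ref{app:int}. Appendix~\ref{app:const} lists the published input.

\section{\label{sec:colour}Colour structure of the potential}

We consider two static sources with generators $T_1^a$, $T_2^a$ and $n_l$ massless quarks. As in Ref.~\cite{APSSS}, the potential is the coefficient of the large time in the logarithm of the Wilson line correlator, expanded in $\alpha_s$ in dimensional regularization. Its infrared pole is subtracted minimally in momentum space at a scale $\nu$.

Let $d_L^{abcd}$ be the symmetrized trace of four generators in the adjoint ($L=A$) or quark ($L=F$) representation, and let $T_F=1/2$. We define
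\begin{align}
X&=T_1^aT_2^a\,,\qquad
H=f^{ace}f^{bde}\,T_1^{(a}T_1^{b)}\,T_2^{(c}T_2^{d)}+\tfrac18C_A^2X\,,\nonumber\\
Q_L&=\tfrac12d_L^{abcd}\left(T_1^aT_1^bT_1^cT_2^d+T_1^aT_2^bT_2^cT_2^d\right),\qquad
D_L=d_L^{abcd}\,T_1^aT_1^bT_2^cT_2^d+Q_L\,,
\end{align}
where round brackets denote the average over orderings. We also need the transition weights $p_{RR'}=\sum_e\langle R|T_2^e\,\mathbb P_{R'}T_2^e|R\rangle$, with $\mathbb P_{R'}$ the projector on channel $R'$, and the differences $\Delta X=X_{R'}-X_R$. They satisfy
\begin{equation}
\sum_{R'}p_{RR'}\Delta X=-\frac{C_A}{2}X\,,\qquad
\sum_{R'}p_{RR'}(\Delta X)^2=H-\frac{C_A^2}{4}X\,,\qquad
\sum_{R'}p_{RR'}(\Delta X)^3\equiv U\,.
\label{moments}
\end{equation}
The first relation follows from $T_2^eXT_2^e=(T_2^eT_2^e-C_A/2)X$. The second follows by squaring $[X,T_2^e]=-if^{ace}T_1^aT_2^c$ and symmetrizing.

With $a=\alpha_s(|\vec q\,|)/(4\pi)$ our result has the form
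\begin{align}
\widetilde V=\frac{4\pi\alpha_s}{\vec q^{\,2}}\Big\{&X\left(1+a\,a_1+a^2a_2+a^3\bar a_3\right)+a^2hH
+a^3\Big[(h_AC_A+h_FT_Fn_l)H\nonumber\\
&+u_AD_A+s_AQ_A+n_l(u_FD_F+s_FQ_F)-64\pi^2U\ln\frac{\nu^2}{\vec q^{\,2}}\Big]\Big\}\,.
\label{V}
\end{align}
Here $a_1$, $a_2$ and $a_3$ are the coefficients of the quark-antiquark singlet, $\bar a_3$ is $a_3$ without its two terms with quartic invariants, and $h=2\pi^2(\pi^2-12)$. The six numbers $h_L$, $u_L$, $s_L$ depend neither on the gauge group nor on the sources.

To derive Eq.~(\ref{V}) we extend the counting used for singlets in Ref.~\cite{AKS}. By the exponentiation theorem of Gardi, Smillie and White \cite{GSW}, the logarithm of a correlator of Wilson lines in arbitrary representations contains only colour graphs which stay connected when the lines are removed. Graphs attached to a single line do not depend on the distance and can be dropped.

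We symmetrize the generators on each line. A commutator trades one attachment for one structure constant, so it preserves connectedness and the number of vertices. We also write four-gluon vertices as pairs of structure constants. An $n$-loop term then has $2n+2$ trivalent vertices, and a graph with $k$ attachments and $l$ closed loops obeys $k+l=n+2$. For $n\le3$ there are four cases.
\begin{itemize}
\item $k=2$. The graph is $X$ times a self-energy colour factor, which through three loops contains only quadratic invariants of the light fields.
\item $k=3$. The graph is a combination of $f^{abc}$ and $d^{abc}$. The tensor $d^{abc}$ is odd under charge conjugation and cancels between the two orientations of the quark loops. The tensor $f^{abc}$ drops out because two indices are symmetrized.
\item $k=4$. In a tree, two legs which meet at a vertex must end on different lines. This leaves the first term of $H$. A one-loop graph is a sum of $d_L^{abcd}$ and of trees multiplied by $C_A$ or $T_Fn_l$. Since the potential is symmetric under $1\leftrightarrow2$, it gives $D_L$, $Q_L$, $H$ and $X$.
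\item $k=5$. The only tree is $f^{abx}f^{xcy}f^{yde}$, and both pairs $(a,b)$ and $(d,e)$ must join the two lines. After symmetrization the generators are even under $(a,b)\leftrightarrow(d,e)$, while the tree is odd. This structure vanishes.
\end{itemize}
This establishes the non-logarithmic part of Eq.~(\ref{V}).

The logarithm cancels against the ultrasoft contribution \cite{US}, which is of second order in the dipole coupling $g\,\vec r\cdot\vec E^aT_2^a$. For the singlet it is given in Eqs.~(20) and (24) of Ref.~\cite{AKS}. Colour enters only through the weight and the energy $\alpha_s\Delta X/r$ of each intermediate state. The same calculation therefore gives the coefficient $U$ in Eq.~(\ref{V}). It also shows that in the static energy the logarithmic term is replaced by
\begin{equation}
-\frac{2\alpha_s^4}{3\pi r}\sum_{R'}p_{RR'}(\Delta X)^3
\left[\ln\big(2\alpha_s|\Delta X|\big)+\gamma_E-\frac56\right].
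\label{us}
\end{equation}

Let us now use the known potentials. For sources in conjugate representations $\rho$ and $\bar\rho$ we put $k_L=d_L^{abcd}d_\rho^{abcd}/(N_AT_\rho)$. In the singlet $H=D_L=0$ and $Q_L=k_LX$. Hence $s_A$ and $s_F$ are one half of the published coefficients of $d_F^{abcd}d_A^{abcd}/N_A$ and $n_l\,d_F^{abcd}d_F^{abcd}/N_A$ in $a_3$.

In the adjoint state spanned by the generators one has $X=C_A/2-C_\rho$, and again $\langle Q_L\rangle=k_LX$. Expanding $d_L^{abcd}J^aJ^bJ^cJ^d$, with $J=T_1+T_2$, gives
\begin{equation}
6\,\langle D_L\rangle=\frac{d_L^{abcd}d_A^{abcd}}{N_A}-C_Ak_L\,.
\label{Dadj}
\end{equation}
For the SU($N_c$) quark-antiquark octet this means
\begin{equation}
X=\frac1{2N_c}\,,\qquad H=\frac{N_c}4\,,\qquad D_A=\frac{5N_c^2}{24}\,,\qquad D_F=\frac{N_c}{24}-\frac1{16N_c}\,.
\end{equation}
The published octet coefficient is $a_3+N_c^3o_3+n_l(N_c^2o_2+o_0)$, with the $o_i$ listed in Appendix~\ref{app:const}. Comparison with Eq.~(\ref{V}) yields
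\begin{equation}
o_3=\frac{h_A}{2}+\frac{5u_A}{12}\,,\qquad
o_2=\frac{h_F}{4}+\frac{u_F}{12}\,,\qquad
o_0=-\frac{u_F}{8}\,.
\label{octet}
\end{equation}
One constant remains open. We choose it to be $w_A=u_A+s_A$, which multiplies the term with three gluons attached to one source and one gluon attached to the other.

\section{\label{sec:three}Three-loop corrections}

\subsection{A probe in the field of a large charge}

Since $w_A$ is universal, we may take pure SU(2) gauge theory with spins $j_1\gg j_2$ coupled to total spin $j_1-j_2$. We keep $z=-\alpha_sj_1$ fixed as $\alpha_s\to0$. The part of the static energy linear in $j_2$ is
\begin{equation}
E=\frac{j_2}{r}\left[z+\alpha_sf(z)+{\cal O}(\alpha_s^2)\right],
\end{equation}
where $f$ is a one-loop quantity in the Coulomb background $A_0^3=z/r$.

For SU(2) one has $d_A^{abcd}=\frac23(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})$. The terms linear in $j_2$ and of highest degree in $j_1$ are then $H\to j_1^2j_2$ and $D_A,Q_A\to-j_1^3j_2$. The dominant dipole transition has $p\to j_2$ and $\Delta X\to j_1$. By Eqs.~(\ref{V}) and (\ref{us}) the coefficients of $z^2$ and $z^3$ in $f$ are
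\begin{equation}
f_2=\frac{h}{16\pi^2}\,,\qquad
f_3=\frac{w_A}{64\pi^3}+\frac{2}{3\pi}\left[\ln(2|z|)+\gamma_E-\frac56\right].
\label{match}
\end{equation}

Following the treatment of large Wilson lines in Ref.~\cite{Aharony}, we map Euclidean space conformally to $H_2\times S^2$, with metric $(d\tau^2+dr^2)/r^2+d\Omega^2$. The background becomes a constant field $b=iz$ on the hyperbolic plane $H_2$. The Weyl anomaly and the choice of a gauge invariant regulator change only the local counterterms for the coupling and the source masses. These affect the orders $z^1$ and $z^0$, but not $f_2$ or $f_3$.

Only the charged gluons $W$ feel the background. To first order in $j_2$ their partial waves $\ell$ contribute separately. The $\ell=0$ sector contains the colour fluctuation of the central source and is two-dimensional Yang--Mills theory. Its exact energy, $\alpha_s[J(J+1)-j_1(j_1+1)]/(2r)$ with $J=j_1-j_2$, is linear in $j_1$ and does not contribute to $f_2$ or $f_3$.

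For $\ell\ge1$ we use the background Feynman gauge on $H_2\times S^2$ and write
\begin{equation}
n=2\ell+1\,,\qquad m_\ell^2=\ell(\ell+1)\,,\qquad
\omega=\sqrt{n^2-4z^2}\,,\qquad\lambda=\frac{1+\omega}{2}\,.
\end{equation}
The two components of $W$ along the sphere cancel against the ghosts. On the components along $H_2$ the fluctuation operator is $-D^2-1+2ib\epsilon+m_\ell^2$, where $\epsilon$ is the antisymmetric unit matrix. On $W_\tau\mp iW_r$ one has $i\epsilon=\mp1$, and the spin connection shifts $b$ to $\beta=b\pm1$. The operator thus becomes
\begin{equation}
-r^2\left[\partial_r^2+(\partial_\tau-i\beta/r)^2\right]-\beta^2+\lambda(\lambda-1)\,.
\end{equation}
Its Green's function is known \cite{Fay}. For two points at $r=1$ separated by $\tau=2\tan\theta$ it reads
\begin{align}
G_\beta(\tau)&=\frac{e^{2i\beta\theta}}{4\pi}\sum_{k\ge0}
\frac{\Gamma(\lambda+\beta+k)\Gamma(\lambda-\beta+k)}{k!\,\Gamma(2\lambda+k)}(\cos\theta)^{2\lambda+2k}
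\nonumber\\
&=\frac{1}{4\pi}\int_{-\infty}^\infty d\chi\,e^{2\beta(\chi+i\theta)}\,\frac{e^{-\omega x}}{\sinh x}\,,
\qquad\cosh x=\frac{\cosh\chi}{\cos\theta}\,.
\label{G}
\end{align}
The two forms agree term by term when $e^{-\omega x}/\sinh x$ is expanded in $1/\cosh x$.

The probe enters the one-loop energy in two ways. It emits and reabsorbs a charged gluon, and its own Coulomb field changes the background. We call the two contributions $\sigma_\ell$ and $\rho_\ell$, so that up to the $\ell=0$ term
\begin{equation}
f=\sum_{\ell\ge1}n\,(\sigma_\ell+\rho_\ell)\,.
\end{equation}

\subsection{Self energy of the probe}

The emission lowers $T_2^3$ by one unit, which costs the energy $-z/r>0$. With $\langle T_2^+T_2^-\rangle=2j_2$ and $A_0=iA_\tau$, second-order perturbation theory gives
\begin{equation}
\sigma_\ell=\frac12\sum_{\beta=b\pm1}\int_0^\infty d\tau\,e^{z\tau}G_\beta(\tau)\,.
\label{sigma}
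\end{equation}
We insert the second line of Eq.~(\ref{G}) and set $\eta=\chi+i\theta$. The substitution $\tanh(\eta/2)=e^{i\phi}\tanh(x/2)$, with $0<\phi<\pi$, gives
\begin{equation}
\frac{d\tau\,d\chi}{\sinh x}=2\,dx\,d\phi\,,\qquad
d\phi=\frac{d\eta}{i\sinh\eta}\,,\qquad
\tau=2\sinh x\sin\phi=2i\,\frac{\cosh x-\cosh\eta}{\sinh\eta}\,.
\end{equation}
Therefore, exactly in $z$,
\begin{equation}
\sigma_\ell=\frac{i}{2\pi}\int_0^\infty dx\,e^{-\omega x}\int_{-x}^{x}d\eta\,
\frac{\cosh2\eta}{\sinh\eta}\,e^{2izP}\,,\qquad
P=\eta+\frac{\cosh x-\cosh\eta}{\sinh\eta}\,,
\end{equation}
where the contour passes above $\eta=0$. The function $P$ is odd in $\eta$. Even powers of $z$ are thus given by half a residue, and odd powers by the finite-part integrals
\begin{equation}
I_k(x)={\rm f.p.}\!\int_0^xd\eta\,\frac{\cosh2\eta}{\sinh\eta}\,P^k\,.
\end{equation}
With $c=\cosh x-1$ one finds
\begin{equation}
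\sigma_\ell=\int_0^\infty dx\,e^{-\omega x}\left[\frac12-\frac{2z}{\pi}I_1
-\frac{z^2}{2}(3c^2+2c)+\frac{4z^3}{3\pi}I_3+\ldots\right].
\label{sigexp}
\end{equation}

As we shall see, $\rho_\ell$ is odd in $z$. Equation~(\ref{sigexp}) with $\omega=n-2z^2/n+\ldots$ then gives the complete $z^2$ term,
\begin{equation}
f_2=\sum_{n=3,5,\ldots}\left[\frac1{n^2}-\frac{3}{n^2-4}+\frac{2}{n^2-1}\right]=\frac{\pi^2-12}{8}\,.
\end{equation}
This is the two-loop constant of Refs.~\cite{KPSSS,CS}.

At order $z^3$ the integral diverges for $\ell=1$, because $I_3$ contains the term $-e^{3x}/6$. We treat $\omega=3+\delta$ as a free parameter. This term then contributes the pure pole $-2z^3/(3\pi\delta)$ to $3\sigma_1$. In addition Eq.~(\ref{sigma}) has a non-analytic part, which comes from the tail $\tau^{-4-\delta}$ of the $k=0$ term in Eq.~(\ref{G}). Its contribution to $3\sigma_1$ is
\begin{equation}
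-\frac{3}{4\pi}\,\frac{\Gamma(3+\frac\delta2)\Gamma(1+\frac\delta2)}{\Gamma(4+\delta)}\,
2^{4+\delta}\,\Gamma(-3-\delta)\,|z|^{3+\delta}
=\frac{2z^3}{3\pi}\left[\frac1\delta+\ln(2|z|)+\gamma_E-\frac{35}{12}\right],
\end{equation}
up to higher orders in $z$ and $\delta$. The poles cancel. The remaining terms converge and are summed in Appendix~\ref{app:int}. Altogether
\begin{equation}
\pi\sum_{\ell\ge1}n\,\sigma_\ell\Big|_{z^3}
=\frac{89}{18}+3\zeta_2-2\zeta_3-\zeta_4-\frac{\pi^4}{16}+\frac23\left[\ln(2|z|)+\gamma_E\right].
\label{sig3}
\end{equation}

\subsection{Induced charge}

Only the monopole part of the field of the probe matters here. It shifts $z$ by $\alpha_sj_2$ at all radii beyond $r$, a region whose area per unit time is $1/r$. Hence $\rho_\ell$ is the functional derivative of the one-loop action of a single partial wave with respect to the local value of $z$.

Differentiating once more, with respect to $m_\ell^2$, gives the response of $\int d^2y\sqrt g\,{\rm tr}\,G(y,y)$ to a local change of $z$. The response kernel depends only on the geodesic distance $d$. It falls like $e^{-2\lambda d}$ and is therefore integrable over $H_2$. By its symmetry the integral equals the response of ${\rm tr}\,G(y,y)$ to a uniform change, so that
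\begin{equation}
\frac{\partial\rho_\ell}{\partial m_\ell^2}=\frac{\partial}{\partial z}\,{\rm tr}\,G(y,y)\,.
\end{equation}
The constant of integration is fixed by decoupling, $\rho_\ell\to0$ for $m_\ell\to\infty$.

Up to a $z$-independent divergence, Eq.~(\ref{G}) gives $G_\beta(0)=-[\psi(\lambda+\beta)+\psi(\lambda-\beta)]/(4\pi)$, where $\psi=\Gamma'/\Gamma$. The sum over $\beta=b\pm1$ is
\begin{equation}
{\rm tr}\,G(y,y)=-\frac{\psi(\lambda+b)+\psi(\lambda-b)}{2\pi}
+\frac1{4\pi}\left[\frac{1+2b}{m_\ell^2-b}+\frac{1-2b}{m_\ell^2+b}\right].
\end{equation}
With $F(u)=u\,\psi(u+\frac12)-\ln\Gamma(u+\frac12)-u$ the solution is
\begin{equation}
\rho_\ell=\frac2\pi\,{\rm Im}\,F\Big(\frac\omega2+iz\Big)
+\frac{1}{4\pi}\frac{\partial}{\partial z}\left[\ln\Big(1+\frac{z^2}{m_\ell^4}\Big)+4z\arctan\frac{z}{m_\ell^2}\right],
\end{equation}
as is verified by differentiation. The first term has the form known from the induced charge in QED \cite{WK,BCM}. The second is due to the spin of the gluon.

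At large $\ell$ one finds $\rho_\ell\to11z/(6\pi m_\ell^2)$. The sum over $\ell$ gives $\beta_0z\ln\ell_{\max}/(2\pi)$ with $\beta_0=22/3$, the correct running of the SU(2) coupling. The cubic term is
\begin{equation}
\pi n\,\rho_\ell\Big|_{z^3}=-2\left[\psi'+\frac{5n}{6}\psi''+\frac{n^2}{12}\psi'''\right]
-\frac{4n}{3m_\ell^6}-\frac{n}{2m_\ell^8}\,,
\label{rho3l}
\end{equation}
with the derivatives of $\psi$ taken at $\ell+1$. Its sum (Appendix~\ref{app:int}) is
\begin{equation}
\pi\sum_{\ell\ge1}n\,\rho_\ell\Big|_{z^3}=-\frac{11}{18}+2\zeta_2-\frac{11}{3}\zeta_3+\zeta_4\,.
\label{rho3}
\end{equation}

\subsection{Result and checks}

We add Eqs.~(\ref{sig3}) and (\ref{rho3}) and compare with Eq.~(\ref{match}). The terms $\ln(2|z|)+\gamma_E$ match, and we obtain
\begin{equation}
w_A=64\pi^2\left(\frac{44}{9}+\frac{5\pi^2}{6}-\frac{17}{3}\zeta_3-\frac{\pi^4}{16}\right)=135.070\,.
\label{wA}
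\end{equation}
Together with Eq.~(\ref{octet}) this fixes all constants of Eq.~(\ref{V}) in closed form:
\begin{equation}
u_A=w_A-s_A\,,\qquad h_A=2o_3-\tfrac56u_A\,,\qquad u_F=-8o_0\,,\qquad h_F=4o_2+\tfrac83o_0\,.
\label{consts}
\end{equation}
Their values are
\begin{align}
u_A&=203.253\,,&s_A&=-68.183\,,&h_A&=-364.543\,,\nonumber\\
u_F&=-54.689\,,&s_F&=-28.418\,,&h_F&=178.730\,.
\end{align}

We have already recovered $\beta_0$, the two-loop constant and the ultrasoft logarithm. Two further checks test the three-loop constants themselves.

First, the quark-loop analogue of $w_A$ follows from the published data alone,
\begin{equation}
u_F+s_F=128\pi^2\left(\frac79+\frac23\zeta_3-\frac{\pi^2}{6}\right).
\end{equation}
For abelian charges Eq.~(\ref{V}) then contains $-\big(\frac{\pi^2}{6}-\frac79-\frac23\zeta_3\big)\alpha^4Z_1^3Z_2/(\pi r)$ per flavour. This is the short distance potential of Wichmann and Kroll \cite{WK}.

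Second, with $l_2=\ln2$ and $\alpha_4={\rm Li}_4(1/2)+l_2^4/24$, Eq.~(\ref{wA}) implies
\begin{align}
-\frac{u_A}{6}={}&\pi^2\left(\frac{50}{3}-\frac{1184}{3}\alpha_4+\frac{3688}{9}l_2-\frac{370}{3}\zeta_3-\frac{868}{3}l_2\zeta_3\right)\nonumber\\
&+\pi^4\left(-\frac{197}{9}+\frac{140}{9}l_2+\frac{124}{9}l_2^2\right)+\frac{1871}{540}\pi^6\,.
\end{align}
Appendix~A of Ref.~\cite{LSSS} gives $-X$ times the difference of the octet and singlet coefficients in terms of general group invariants. The two-loop formula given there shows that $H$ contains no $d_A^{abcd}d_A^{abcd}/N_A$. By Eq.~(\ref{Dadj}), the coefficient of this invariant must therefore be $-u_A/6$. It agrees with our expression term by term. That appendix, read with Section~\ref{sec:colour}, is thus a second and independent determination of $u_A$.

\section{\label{sec:gluino}Gluino pair production}

For SU(3) one has $d_A^{abcd}=18\,d_F^{abcd}=\frac34(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})$. For sources with quadratic Casimirs $C_1$ and $C_2$ this gives
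\begin{equation}
D_A=18D_F=\tfrac34\left[C_1C_2+2X^2+\tfrac32(C_1+C_2)X\right],\qquad
Q_A=18Q_F=\tfrac98(C_1+C_2-1)X\,.
\end{equation}
These formulae also cover squark-gluino and squark-squark pairs. From now on we take $C_1=C_2=3$ and write $C=-X$.

Transitions with $\Delta X\ne0$ are generated by $T_2-T_1$, which changes the exchange symmetry of the colour state. They connect $1$ and $27$ to $8_a$, and $8_s$ and $27$ to $10$ (which stands for $10\oplus\overline{10}$). The first relation in Eq.~(\ref{moments}), together with the symmetry of $p_{RR'}\dim R$, fixes
\begin{gather}
p_{1,8_a}=3\,,\quad p_{8_a,1}=\tfrac38\,,\quad p_{8_a,27}=\tfrac98\,,\quad p_{27,8_a}=\tfrac13\,,\nonumber\\
p_{8_s,10}=\tfrac32\,,\quad p_{10,8_s}=\tfrac35\,,\quad p_{10,27}=\tfrac9{10}\,,\quad p_{27,10}=\tfrac23\,.
\end{gather}
The resulting values of $H$ and $U$ are listed in Tab.~\ref{tab}. Those of $H$ reproduce the two-loop results of Ref.~\cite{CS}. All five channels satisfy $U=\frac52H-D_A-\frac{27}{8}X$, so the logarithm has the structure allowed by Section~\ref{sec:colour}.

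Let $\cal V$ be the series for the quark-antiquark singlet, $1+\ldots+a^3[a_3+216\pi^2\ln(\nu^2/\vec q^{\,2})+\ldots]$, with the coupling now taken at a scale $\mu$. The gluino potentials are
\begin{equation}
\widetilde V^{[R]}=-\frac{4\pi\alpha_s}{\vec q^{\,2}}\left\{C\,{\cal V}+a^2\Delta_2
+a^3\left[\Delta_3+3\beta_0\Delta_2\ln\frac{\mu^2}{\vec q^{\,2}}+\Lambda\ln\frac{\nu^2}{\vec q^{\,2}}\right]\right\},
\label{VR}
\end{equation}
with $\beta_0=11-2n_l/3$ and
\begin{align}
\Delta_2&=-hH\,,\qquad\Lambda=64\pi^2U-216\pi^2C\,,\nonumber\\
\Delta_3&=-\Big(3h_A+\frac{n_l}{2}h_F\Big)H-\Big(u_A+\frac{n_l}{18}u_F\Big)D_A
+\frac{15}{4}\Big(s_A+\frac{n_l}{18}s_F\Big)C\,.
\end{align}

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|ccc}
$R$&$C$&$H$&$D_A$&$U$&$\Delta_2$&$\Delta_3$&$\Lambda/\pi^2$\\\hline
$1$&$3$&$0$&$0$&$81/8$&$0$&$-767.1-17.76\,n_l$&$0$\\
$8_s$&$3/2$&$0$&$0$&$81/16$&$0$&$-383.5-8.88\,n_l$&$0$\\
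$8_a$&$3/2$&$9/2$&$0$&$261/16$&$189.2$&$4537.8-411.02\,n_l$&$720$\\
$10$&$0$&$9/4$&$27/4$&$-9/8$&$94.6$&$1088.7-180.56\,n_l$&$-72$\\
$27$&$-1$&$5$&$15$&$-47/8$&$210.3$&$2675.0-395.33\,n_l$&$-160$
\end{tabular}
\caption{Colour factors and coefficients of Eq.~(\ref{VR}). The singlet row and the column $\Delta_2$ were known \cite{AKS,CS}.}
\label{tab}
\end{table}

Through three loops $\widetilde V^{[8_s]}=\frac12\widetilde V^{[1]}$ holds exactly. The other channels behave differently. For $n_l=5$, where $a_3=1461.3$, the three-loop constant $Ca_3+\Delta_3$ is
\begin{equation}
3528\,,\quad1764\,,\quad4675\,,\quad186\,,\quad-763\qquad\mbox{for}\qquad R=1,\ 8_s,\ 8_a,\ 10,\ 27\,.
\end{equation}
Rescaling the quark result would give $4384$, $2192$, $2192$, $0$ and $-1461$.

We turn to the Green's function in Eq.~(\ref{master}). Let $G_{\cal V}$ be the third-order Coulomb Green's function of Beneke, Kiyo and Schuller \cite{BKS} for the potential $-4\pi\alpha_sC{\cal V}/\vec q^{\,2}$. It follows from the heavy-quark result by replacing the overall factor $C_F$ with $C$. The remaining terms of Eq.~(\ref{VR}) can be included in closed form. We use the NLO correction as given in Ref.~\cite{KKMS}, $C\alpha_sm^2a\,g_{\rm NLO}/(4\pi)$, where $g_{\rm NLO}=a_1g_a+\beta_0g_\beta$ and
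\begin{align}
g_a&=L-\psi_0+\kappa\psi_1\,,\nonumber\\
g_\beta&=L^2-2L(\psi_0-\kappa\psi_1)+\kappa\psi_2+\psi_0^2-3\psi_1-2\kappa\psi_0\psi_1
+4\,{}_4F_3(1,1,1,1;2,2,1-\kappa;1)\,.
\end{align}
Here $v^2=(M-2m+i\Gamma)/m$, $\kappa=iC\alpha_s/(2v)$ and $L=\ln[i\mu/(2mv)]$. The quantity $\psi_k$ is the $k$th derivative of $\gamma_E+\psi$ at $1-\kappa$.

A single insertion of a constant in the curly bracket of Eq.~(\ref{VR}) gives $g_a$, and a single insertion of $\ln(\mu^2/\vec q^{\,2})$ gives $g_\beta$. The only double insertion needed combines $\Delta_2$ with the one-loop potential. It amounts to the shift $C\to C+a^2\Delta_2$ in the unperturbed Hamiltonian, that is, in $\kappa$. Thus, to third order and up to real constants,
\begin{align}
G^{[R]}=G_{\cal V}+\frac{\alpha_sm^2}{4\pi}\bigg\{a^2\Delta_2\,g_a
+a^3\bigg[&\Big(\Delta_3+\Lambda\ln\frac{\nu^2}{\mu^2}\Big)g_a\nonumber\\
&+(3\beta_0\Delta_2+\Lambda)\,g_\beta+\Delta_2\,\kappa\frac{\partial g_{\rm NLO}}{\partial\kappa}\bigg]\bigg\}\,.
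\label{GR}
\end{align}
For the decuplet, which is free at NLO, one has $\kappa=0$. For $\Gamma\to0$ and $v>0$ this gives
\begin{equation}
{\rm Im}\,G^{[10]}=\frac{m^2}{4\pi}\left\{v+\frac{\pi\alpha_s}{2}\left[a^2\Delta_2
+a^3\left(\Delta_3+6\beta_0\Delta_2\ln\frac{\mu}{2mv}+2\Lambda\ln\frac{\nu}{2mv}\right)\right]\right\}.
\end{equation}

In the attractive channels the position and residue of the resonance with principal quantum number $n$ are
\begin{equation}
E_n=-\frac{mC^2\alpha_s^2}{4n^2}\Big(1+\sum_ka^ke_k\Big)\,,\qquad
|\Psi_n(0)|^2=\frac{(mC\alpha_s)^3}{8\pi n^3}\Big(1+\sum_ka^kr_k\Big)\,.
\end{equation}
Define $L_\mu=\ln[n\mu/(mC\alpha_s)]$, likewise $L_\nu$, the harmonic sums $S_k=\sum_{i=1}^ni^{-k}$, and $\Sigma=S_1+2nS_2-1-n\pi^2/3$. At NLO one has $e_1=2a_1+4\beta_0(L_\mu+S_1)$ and $r_1=3a_1+\beta_0(6L_\mu+2\Sigma)$ \cite{BKS}. The steps which led to Eq.~(\ref{GR}) then give the following additions to the Coulomb coefficients of Ref.~\cite{BKS}:
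\begin{align}
C\,\delta e_2&=2\Delta_2\,,&
C\,\delta e_3&=2\Delta_3+\Delta_2\left[2a_1+4\beta_0(4L_\mu+4S_1-1)\right]+4\Lambda(L_\nu+S_1)\,,\nonumber\\
C\,\delta r_2&=3\Delta_2\,,&
C\,\delta r_3&=3\Delta_3+\Delta_2\left[6a_1+\beta_0(30L_\mu+10\Sigma-6)\right]+\Lambda(6L_\nu+2\Sigma)\,.
\end{align}
For the $1S$ peak, with $n_l=5$, $\mu=\nu=mC\alpha_s$ and $m$ the pole mass, we find
\begin{equation}
E_1=-\frac{mC^2\alpha_s^2}{4}\times
\begin{cases}
1+3.20\,\alpha_s+12.47\,\alpha_s^2+57.7\,\alpha_s^3\,,&R=1,\ 8_s\,,\\
1+3.20\,\alpha_s+14.07\,\alpha_s^2+75.7\,\alpha_s^3\,,&R=8_a\,.
\end{cases}
\end{equation}
For the octet coupling $\alpha_s=0.1124$ used in Ref.~\cite{KKMS}, the third-order terms amount to $8\%$ ($8_s$) and $11\%$ ($8_a$) of the leading-order binding energy. The two octets, degenerate at NLO, are split by $2.0\%$ of that energy at second order and by a further $2.6\%$ at third order. These numbers refer to the static potential alone. Spin-dependent potentials also contribute to the splitting, and the dependence on $\nu$ cancels only once the ultrasoft correction is added.

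\section{\label{sec:concl}Conclusions}

The three-loop static potential has been determined for two sources in arbitrary representations and for every colour channel. It is given by Eq.~(\ref{V}), with the constants of Eqs.~(\ref{wA}) and (\ref{consts}). The one constant not fixed by the SU($N_c$) quark potentials was obtained from a one-loop calculation in a Coulomb background and confirmed independently.

For gluino pairs this raises the accuracy of the non-singlet potentials from two to three loops. The Coulomb Green's function, Eq.~(\ref{GR}), now extends two orders beyond the one used in existing threshold predictions. The symmetric octet follows the singlet exactly. In the antisymmetric octet, decuplet and twenty-seven channels the three-loop term cannot be estimated by rescaling the quark result.

\appendix

\section{\label{app:int}Integrals and sums}

We abbreviate $\sh=\sinh x$ and $\ch=\cosh x$, and define
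\begin{equation}
A_k=\int_0^x\frac{\eta^k\,d\eta}{\sinh\eta}\,,\qquad B=\int_0^x\eta\coth\eta\,d\eta\,.
\end{equation}
Write $P=\eta+y$ with $y=(\ch-\cosh\eta)/\sinh\eta$, and use $\cosh2\eta/\sinh\eta=1/\sinh\eta+2\sinh\eta$. Direct integration gives
\begin{equation}
I_1=A_1+4x\,\ch-5\,\sh\,.
\end{equation}
Furthermore $I_3=t_0+3t_1+3t_2+t_3$, where $t_k$ is the finite-part integral of $\eta^{3-k}y^k\cosh2\eta/\sinh\eta$. Integration by parts yields
\begin{align}
t_0&=A_3+2x^3\ch-6x^2\sh+12(x\,\ch-\sh)\,,\nonumber\\
t_1&=-2A_1+2\,\ch\,B+\tfrac23x^3\ch-3x^2\sh+4(x\,\ch-\sh)\,,\nonumber\\
t_2&=\tfrac12(3\,\ch^2+5)A_1-4\,\ch\,B+\tfrac32(x\,\ch-\sh)\,,\nonumber\\
t_3&=-\tfrac43\sh^3+6(x\,\ch-\sh)\,.
\end{align}
By Eq.~(\ref{sigexp}) the $z^3$ term of $\pi n\sigma_\ell$ is $\frac43\int_0^\infty dx\,e^{-nx}(nI_3-3xI_1)$.

Consider first the term $-\frac43\sh^3$ of $I_3$. For $n\ge5$ its contribution to $n\int dx\,e^{-nx}I_3$ is
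\begin{equation}
-\frac12\left[\frac1{n-3}-\frac1{n-1}-\frac1{n+1}+\frac1{n+3}\right],
\end{equation}
and the sum telescopes to $-1/6$. For $n=3$, without the exponential $e^{3x}$ treated in the text, the contribution is $11/24$. Including the factor $4/3$, this part gives $7/18$.

The rest, $\tilde I_3=I_3+\frac43\sh^3$, vanishes at $x=0$, and
\begin{equation}
\tilde I_3'=\frac{x^3}{\sh}+9\,\ch\,\sh\,A_1-6\,\sh\,B+4x^3\sh-3x^2\ch+3x\,\sh\,.
\end{equation}
We integrate by parts and use $\sum_{n=3,5,\ldots}e^{-nx}=e^{-2x}/(2\,\sh)$. The result is
\begin{equation}
\frac23\int_0^\infty dx\,e^{-2x}\left[\frac{x^3}{\sh^2}+9\,\ch\,A_1-\frac{3xA_1}{\sh}-6B+4x^3-15x^2\coth x+18x\right].
\label{J}
\end{equation}
With the weight $e^{-2x}$ the non-elementary terms integrate to
\begin{gather}
\frac{x^3}{\sh^2}\to\tfrac32(\zeta_3-\zeta_4)\,,\qquad
\ch\,A_1\to\tfrac13\zeta_2-\tfrac1{12}\,,\qquad
\frac{xA_1}{\sh}\to\frac{\pi^4}{32}-\zeta_3-\zeta_2\,,\nonumber\\
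B\to\tfrac14\zeta_2-\tfrac18\,,\qquad
x^2\coth x\to\tfrac12\zeta_3-\tfrac14\,.
\end{gather}
The third uses $e^{-2x}/\sh=1/\sh-2e^{-x}$ and $A_1(\infty)=\pi^2/4$. The others follow from geometric series, after one integration by parts where $A_1$ or $B$ occurs. Equation~(\ref{J}) thus equals $\frac{13}{2}+3\zeta_2-2\zeta_3-\zeta_4-\pi^4/16$. Adding $7/18$ and the finite part of the tail gives Eq.~(\ref{sig3}).

The square bracket in Eq.~(\ref{rho3l}) equals
\begin{equation}
\sum_{k>\ell}\left(\frac1{k^2}-\frac{5n}{3k^3}+\frac{n^2}{2k^4}\right).
\end{equation}
We sum it over $0\le\ell<K$, performing the sum over $\ell$ first. Each $k\le K$ gives $-1/(6k^3)$. The terms with $k>K$ tend to $1-\frac56+\frac29=\frac7{18}$ as $K\to\infty$. Subtracting the $\ell=0$ term $\zeta_2-\frac53\zeta_3+\frac12\zeta_4$ leaves $\frac7{18}-\zeta_2+\frac32\zeta_3-\frac12\zeta_4$. Partial fractions give
\begin{equation}
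\sum_{\ell\ge1}\frac{n}{m_\ell^6}=2\zeta_3-2\,,\qquad
\sum_{\ell\ge1}\frac{n}{m_\ell^8}=5-4\zeta_3\,,
\end{equation}
and Eq.~(\ref{rho3}) follows.

\section{\label{app:const}Input from the quark-antiquark potentials}

The following constants are read off from Eqs.~(13), (14) and (20) of Ref.~\cite{LSSS}:
\begin{align}
s_A={}&\pi^2\Big(\frac{3716}{9}-2368\alpha_4+\frac{7376}{3}l_2-1736\,l_2\zeta_3-\frac{3308}{3}\zeta_3\Big)\nonumber\\
&+\pi^4\Big(-78+\frac{280}{3}l_2+\frac{248}{3}l_2^2\Big)+\frac{1511}{90}\pi^6\,,\\
s_F={}&\pi^2\Big(\frac{632}{9}-\frac{488}{3}\zeta_3+32\,l_2+336\,l_2\zeta_3\Big)
+\pi^4\Big(-\frac{92}{3}+\frac{16}{3}l_2-16\,l_2^2\Big)+\frac53\pi^6\,,\\
o_3={}&\pi^2\Big(\frac{139}{9}+304\alpha_4+15\zeta_3-\frac{1844}{3}l_2+434\,l_2\zeta_3\Big)\nonumber\\
&+\pi^4\Big(\frac{295}{6}-30\,l_2-\frac{62}{3}l_2^2\Big)-\frac{1187}{360}\pi^6\,,\\
o_2={}&\pi^2\Big(\frac89+48\alpha_4+25\zeta_3\Big)+\frac23\pi^4(1+l_2)-\frac{13}{20}\pi^6\,,\\
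o_0={}&\pi^2\Big(-\frac{11}{3}-31\zeta_3+4\,l_2+42\,l_2\zeta_3\Big)
+\pi^4\Big(-\frac76+\frac23l_2-2\,l_2^2\Big)+\frac{5}{24}\pi^6\,.
\end{align}
For SU(3) the same reference gives $a_3=13432.565-3289.905\,n_l+185.990\,n_l^2-1.37174\,n_l^3$.

\end{document}
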